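\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Pd}{\mathcal{P}_d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal constants for oscillatory integrals]{Optimal constants for oscillatory integrals with polynomial phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

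\subjclass[2020]{Primary 42B10, 52A23, Secondary 26D05, 60E15}
\keywords{Oscillatory integral, Carbery--Wright inequality, log-concave measure, polynomial, geometric mean}

\begin{abstract}
We show that the factor $\min\{d,n\}$ in the bound for oscillatory integrals over the cube, conjectured by Carbery and Wright and proved by Kosov, can be replaced by its square root, and that the new bound is sharp at every frequency. We find the order of the optimal constant for every product log-concave measure. For an arbitrary log-concave measure, we determine up to absolute factors the Besov seminorm of order $1/d$ of the distribution of each polynomial of degree $d$. Finally, we disprove a conjecture of Glazer and Mikulincer on faster rates of decay.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Oscillatory integrals and the Carbery--Wright problem}
Let $\Pd(\R^n)$ be the space of real polynomials of degree at most $d$ in $n$ variables. For a non-constant $f\in\Pd(\R^n)$, the integral of $e^{itf}$ over the unit cube is $O(|t|^{-1/d})$. This multidimensional form of the van der Corput lemma goes back at least to A.~Carbery, M.~Christ, and J.~Wright \cite{CCW}, and it raises the question of how the constant depends on $d$ and $n$.

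For sublevel sets, A.~Carbery and J.~Wright \cite{CW} proved that the uniform probability measure $\mu_K$ on a convex body $K\subset\R^n$ satisfies
\begin{equation}\label{CW}
\|f\|_{L^2(\mu_K)}^{1/d}\,\mu_K(|f|\le\varepsilon)\le C\min\{d,n\}\,\varepsilon^{1/d}\quad\forall\varepsilon>0.
\end{equation}
They conjectured a similar bound for the quantity
$$
\Phi_{d,n}(t):=\sup\Bigl\{\Bigl|\int_{[0,1]^n}e^{itf}dx\Bigr|\colon f\in\Pd(\R^n),\ \int_{[0,1]^n}f\,dx=0,\ \int_{[0,1]^n}|f|\,dx=1\Bigr\},
$$
namely $\Phi_{d,n}(t)\le C\min\{d,n\}|t|^{-1/d}$. After partial results in \cite{Par}, \cite{Kos18}, and \cite{GM22}, the conjecture was proved by E.~Kosov \cite{Kos25}. Subsequent work has treated vector-valued maps \cite{KZ}, other measures \cite{GM26}, and multi-affine polynomials \cite{AFY}. To our knowledge, the factor $\min\{d,n\}$ has remained the best available one.

Our first result gives the true order of $\Phi_{d,n}$.

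\begin{theorem}\label{T-cube}
There are absolute constants $C,c>0$ such that, for all $d\ge2$, $n\ge1$, and $t\ne0$,
$$
c\min\Bigl\{1,\frac{\sqrt{\min\{d,n\}}}{|t|^{1/d}}\Bigr\}\le\Phi_{d,n}(t)\le C\min\Bigl\{1,\frac{\sqrt{\min\{d,n\}}}{|t|^{1/d}}\Bigr\}.
$$
The upper bound also holds for $d=1$.
\end{theorem}

\subsection{Regularity of image measures}
Following \cite{Kos25}, we control oscillatory integrals through the functional
$$
\sigma(\nu,\varepsilon):=\sup\Bigl\{\int\varphi'\,d\nu\colon\varphi\in C_b^\infty(\R),\ \|\varphi\|_\infty\le\varepsilon,\ \|\varphi'\|_\infty\le1\Bigr\},
$$
where $\nu$ is a probability measure on $\R$. It is equivalent to the $L^1$ modulus of continuity of the density of $\nu$ (see \cite[Theorem~2.1]{Kos19}). Thus $\sup_\varepsilon\varepsilon^{-\alpha}\sigma(\nu,\varepsilon)$ is equivalent to the seminorm of this density in the Nikolskii--Besov space $B^\alpha_{1,\infty}(\R)$. The main result of \cite{Kos25}, Theorem~1.2 there, reads
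\begin{equation}\label{Kos}
\sigma(\mu_K\circ f^{-1},\varepsilon)\le C\min\{d,n\}\,(\D_{\mu_K}f)^{-1/2d}\,\varepsilon^{1/d},
\end{equation}
where $\D_\mu f$ is the variance of $f$ with respect to $\mu$.

The factor $\min\{d,n\}$ in \eqref{Kos} is needed for some bodies, but only because $f$ is measured by its variance. Write $\|f\|_p$ for the norm in $L^p(\mu)$, and set
$$
\|f\|_0:=\exp\int\log|f|\,d\mu,\qquad \G_\mu f:=\inf_{a\in\R}\|f-a\|_0.
$$
With this normalization there is a two-sided estimate for each individual polynomial.

\begin{theorem}\label{T-formula}
There are absolute constants $C,c>0$ with the following property. Let $\mu$ be a log-concave measure on $\R^n$, let $f\in\Pd(\R^n)$ be non-constant, and let $\nu=\mu\circ f^{-1}$. Then each of the three quantities
$$
\sup_{\varepsilon>0}\frac{\sigma(\nu,\varepsilon)}{\varepsilon^{1/d}},\qquad
\sup_{t\ne0}|t|^{1/d}\Bigl|\int e^{itf}d\mu\Bigr|,\qquad
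\sup_{I}\frac{\nu(I)}{\lambda(I)^{1/d}}
$$
lies between $c\,(\G_\mu f)^{-1/d}$ and $C\,(\G_\mu f)^{-1/d}$. Here $I$ ranges over bounded intervals, and $\lambda(I)$ is the length of $I$.
\end{theorem}

This theorem contains \eqref{Kos}, see Remark~\ref{R-recover}. The estimate for the third quantity is essentially known from \cite{CW} and \cite{NSV}. We prove the theorem in Section~\ref{S-formula}. As in \cite{Kos25}, we integrate by parts along lines and use localization, but we impose constraints on two quantiles of $f$ instead of its moments.

\subsection{The case of product measures}
Let $X$ be a random vector with a log-concave law $\mu$. For $p\ge1$, put
$$
\Lambda_\mu(p):=\max_{\theta\ne0}\frac{\bigl(\E|\langle X-\E X,\theta\rangle|^p\bigr)^{1/p}}{\bigl(\E|\langle X-\E X,\theta\rangle|^2\bigr)^{1/2}}.
$$
This affine invariant is of order $\sqrt{\min\{p,n\}}$ for the cube and the Euclidean ball, of order $\sqrt p$ for Gaussian measures, and of order $p$ for products of exponential distributions. For product measures, it is the correct replacement for $\min\{d,n\}$.

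\begin{theorem}\label{T-product}
There are absolute constants $C,c>0$ such that the following holds for every log-concave measure $\mu$ on $\R^n$.

{\rm(i)} If $\mu$ is a product measure or the uniform distribution on a Euclidean ball, then, for every non-constant $f\in\Pd(\R^n)$,
$$
\sigma(\mu\circ f^{-1},\varepsilon)\le C\Lambda_\mu(d)\,(\D_\mu f)^{-1/2d}\,\varepsilon^{1/d}\quad\forall\varepsilon>0.
$$

{\rm(ii)} For arbitrary $\mu$ and $d\ge2$, there is $f\in\Pd(\R^n)$ with $\int f\,d\mu=0$ and $\|f\|_1=1$ such that
$$
\Bigl|\int e^{itf}d\mu\Bigr|\ge c\min\{1,\Lambda_\mu(d)|t|^{-1/d}\}\quad\forall t\ne0.
$$
\end{theorem}

The main ingredient is the following reverse H\"older inequality, which says that powers of linear functions are extremal up to an absolute constant.

\begin{theorem}\label{T-moments}
There is an absolute constant $C>0$ such that, for every product log-concave measure $\mu$ on $\R^n$, every $f\in\Pd(\R^n)$, and every $p\ge1$,
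$$
\bigl\||f|^{1/d}\bigr\|_p\le C\Lambda_\mu(p)\,\|f\|_0^{1/d}.
$$
\end{theorem}

For general log-concave measures, this inequality is known with $p$ in place of $\Lambda_\mu(p)$ (see \cite{CW}, \cite{NSV}). Together with \eqref{tails} below, Theorem~\ref{T-moments} also improves the sublevel set estimate. For instance, for a Gaussian measure it gives $\mu(|f|\le\varepsilon\|f\|_2)\le C\sqrt d\,\varepsilon^{1/d}$ in place of the usual bound $Cd\,\varepsilon^{1/d}$.

We prove Theorem~\ref{T-moments} by passing to the complex domain. In Section~\ref{S-complex} we show that a bounded random complex perturbation of all the coordinates at once increases the mean of $\log|f|$ by at most $3d$. It follows that $|f|^{1/d}$ grows at most linearly with the distance from a set of measure at least $1/2$. In Section~\ref{S-constants} we combine this with concentration of measure.

The square root also appears under the coefficient normalization of \cite{GM22} and \cite[Theorem~1.6]{Kos25}, where the factors are $d$ and $\min\{d,n\}$, respectively. For $f=\sum a_\beta x^\beta$ of degree $d$, let $[f]_2^2:=\sum_{|\beta|=d}a_\beta^2$.

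\begin{corollary}\label{C-coeff}
Let $\mu$ be a product of probability measures on $\R$ whose densities have total variation at most $M$. Then, for every polynomial $f$ of degree $d\ge1$ on $\R^n$,
$$
\sigma(\mu\circ f^{-1},\varepsilon)\le CM\sqrt{\min\{d,n\}}\,[f]_2^{-1/d}\varepsilon^{1/d}\quad\forall\varepsilon>0,
$$
where $C$ is an absolute constant. The factor $\sqrt{\min\{d,n\}}$ is of optimal order.
\end{corollary}

\subsection{Faster rates of decay}
By Theorem~\ref{T-formula}, sublevel set estimates and oscillatory integral estimates with exponent $1/d$ are equivalent with absolute constants. One would like to have the same for larger exponents. I.~Glazer and D.~Mikulincer \cite[Conjecture~1.7]{GM26} conjectured that, for log-concave $\mu$, for $f$ of degree $d$, and for $\alpha\in(1/d,1)$, a bound $\mu(f\in I)\le B\lambda(I)^\alpha$ for all intervals $I$ implies $|\int e^{itf}d\mu|\le B'|t|^{-\alpha}$, with $B'$ depending only on $B$ and $d$. On semialgebraic domains such an implication holds with a constant that depends on the dimension and the complexity \cite{BGZZ}. For convex bodies it fails already in the plane.

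\begin{theorem}\label{T-counter}
{\rm(i)} Let $d\ge4$ be even and let $\alpha\in(2/d,1)$. For every $B'>0$ there are a convex body $K\subset\R^2$ and a polynomial $f$ of degree $d$ such that $\mu_K(f\in I)\le\lambda(I)^\alpha$ for all intervals $I$, while $\sup_t|t|^\alpha|\int e^{itf}d\mu_K|>B'$.

{\rm(ii)} Let $f(x,y)=(y-x^2)^2+x^6$. There is a convex body $K\subset\R^2$ such that $\mu_K(f\in I)\le C\lambda(I)^{2/3}$ for all intervals $I$, while
$$
\limsup_{t\to\infty}\,t^{13/20}\Bigl|\int e^{itf}d\mu_K\Bigr|>0.
$$
\end{theorem}

Since $13/20<2/3$, the two exponents can differ even for a fixed body and a fixed polynomial. The proof is in Section~\ref{S-counter}.

Two questions are not settled here. We do not know whether Theorem~\ref{T-product}(i) holds for all log-concave measures, which would identify the optimal constant in \eqref{Kos} for every convex body as $\Lambda_{\mu_K}(d)$. We also do not decide the conjecture of \cite{GM26} for $1/d<\alpha\le2/d$.

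\section{Preliminaries and notation}

\subsection{Notation}
The letters $C,c,C_0,C_1,\dots$ stand for positive absolute constants, and $A\asymp B$ means $cB\le A\le CB$. Lebesgue measure on $\R^k$ is $\lambda_k$, and $\lambda=\lambda_1$. The Euclidean norm on $\R^n$ or $\C^n$ is $|\cdot|$. We write $\osc_Kf=\max_Kf-\min_Kf$.

The functional $\sigma(\nu,\varepsilon)$ is convex in $\nu$. Testing it with $\varphi(s)=t^{-1}\sin(ts-\theta)$, and with a primitive of a smooth majorant of the indicator of an interval $I$, gives
\begin{equation}\label{dominate}
\Bigl|\int e^{its}\nu(ds)\Bigr|\le\sigma(\nu,|t|^{-1}),\qquad\nu(I)\le\sigma(\nu,\lambda(I)).
\end{equation}

\subsection{Log-concave measures}
A log-concave measure is a probability measure with a log-concave density on the affine span of its support. The dimension of this span is called the dimension of the measure. Except in the localization argument, we assume that the span is the whole space.

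Let $\mu$ have an upper semicontinuous log-concave density $\varrho$ on $\R^k$ with maximum $M$. The sets $K_h=\{\varrho\ge h\}$, $0<h<M$, are convex bodies, and
\begin{equation}\label{layers}
\mu=\int_0^M\lambda_k(K_h)\,\mu_{K_h}\,dh.
\end{equation}
For $s\ge1$, the homothety with ratio $1/s$ centered at a maximum point of $\varrho$ maps $K_{2^{-s}M}$ into $K_{M/2}$. Hence
\begin{equation}\label{growth}
\lambda_k(K_h)\le\bigl(\log_2(M/h)\bigr)^k\lambda_k(K_{M/2}),\quad 0<h\le M/2.
\end{equation}

A log-concave density on $\R$ with variance $1$ is at most $1$ everywhere \cite[Lemma~5.5]{LV} and at least $1/\sqrt{12}$ at the median \cite[Proposition~4.1]{Bob}. We also use the standard inequality $\Lambda_\mu(2p)\le C\Lambda_\mu(p)$, $p\ge1$ (see \cite[Section~2.4]{BGVV}).

\subsection{Distribution of the values of a polynomial}
We need the multidimensional Remez inequality and its dimension-free substitute.

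\begin{theorem}[see \cite{BG}]\label{T-Remez}
If $K\subset\R^k$ is a convex body, $E\subset K$ has positive measure, and $g\in\Pd(\R^k)$, then
$\max_K|g|\le\bigl(4k\lambda_k(K)/\lambda_k(E)\bigr)^d\sup_E|g|$.
\end{theorem}

\begin{theorem}[see {\cite[Theorems~7 and~8]{CW}} and {\cite[Section~2]{NSV}}]\label{T-tails}
If $\mu$ is a log-concave measure on $\R^n$ and $f\in\Pd(\R^n)$ is nonzero, then $0<\|f\|_0<\infty$ and
\begin{equation}\label{tails}
\mu\bigl(\bigl|\log|f|-\log\|f\|_0\bigr|\ge sd\bigr)\le Ce^{-s}\quad\forall s>0.
\end{equation}
\end{theorem}

In the cited papers this estimate is centered at a moment or a quantile of $|f|$. Integrating it shows that the logarithm of that center is within $Cd$ of $\log\|f\|_0$, which gives the form above. By \eqref{tails}, the variance of $\log|f|$ is at most $Cd^2$, and there is $C_0\ge1$ such that
\begin{equation}\label{bulk}
\mu\bigl(C_0^{-d}\|f\|_0\le|f|\le C_0^d\|f\|_0\bigr)\ge3/4.
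\end{equation}
Consequently,
\begin{equation}\label{median}
\mu(|f|\le R)\ge1/2\quad\Longrightarrow\quad\|f\|_0\le C_0^dR.
\end{equation}

\subsection{Localization with two constraints}

\begin{theorem}[see \cite{FG04}, \cite{FG06}]\label{T-loc}
Let $K\subset\R^n$ be a compact convex set, and let $u_0,u_1,u_2$ be continuous functions on $K$. Consider all log-concave measures $\mu$, of any dimension, that are supported in $K$ and satisfy $\int u_1\,d\mu\ge0$ and $\int u_2\,d\mu\ge0$. The supremum of $\int u_0\,d\mu$ over these measures is attained at a measure of dimension at most $2$.
\end{theorem}

\subsection{Concentration for the exponential measure}

\begin{theorem}[see \cite{Tal}, \cite{Mau}]\label{T-Tal}
Let $\xi=(\xi_1,\dots,\xi_n)$ have independent coordinates with density $\frac12e^{-|s|}$, and let $\psi(s)=\min\{s^2,|s|\}$. For every Borel set $B\subset\R^n$ and every $s>0$,
$$
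P(\xi\in B)\,P\Bigl(\inf_{y\in B}\sum_{j=1}^n\psi(\xi_j-y_j)\ge s\Bigr)\le e^{-s/36}.
$$
\end{theorem}

\section{Regularity in terms of the geometric mean}\label{S-formula}

The first lemma is a variant of the estimate along lines in \cite[Corollary~4.1]{Kos25}.

\begin{lemma}\label{L-body}
Let $K\subset\R^k$ be a convex body and let $f\in\Pd(\R^k)$ be non-constant. Then
$\sigma(\mu_K\circ f^{-1},\varepsilon)\le15k\,(\varepsilon/\osc_Kf)^{1/d}$.
\end{lemma}

\begin{proof}
By scaling, assume that $\osc_Kf=1$. Choose $x_0,x_1\in K$ with $f(x_1)-f(x_0)=1$ and put $v=x_1-x_0$. Then $\max_K|\partial_vf|\ge1$. Let $K'$ be the projection of $K$ onto $v^\perp$. The length of the chord of $K$ parallel to $v$ is a concave function on $K'$ with maximum at least $|v|$, so $|v|\lambda_{k-1}(K')\le k\lambda_k(K)$.

Fix $\delta>0$ and $\varphi$ with $\|\varphi\|_\infty\le\varepsilon$ and $\|\varphi'\|_\infty\le1$. For $y\in K'$, let $g(s)=f(y+sv)$. The set $\{s\colon y+sv\in K,\ |g'(s)|>\delta\}$ splits into at most $3d$ intervals on which $g'$ is monotone and of constant sign. By the second mean value theorem, the integral of $\varphi'(g)=(\varphi(g))'/g'$ over each of them is at most $2\varepsilon/\delta$. Integrating over $y$, we get
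$$
\int\varphi'(f)\,d\mu_K\le6dk\,\varepsilon/\delta+\mu_K(|\partial_vf|\le\delta).
$$
If $d=1$, then $\partial_vf\equiv1$ and we take $\delta=1/2$. If $d\ge2$, the last term is at most $4k\delta^{1/(d-1)}$ by Theorem~\ref{T-Remez}. The choice $\delta=(d\varepsilon)^{(d-1)/d}$ then gives $10k(d\varepsilon)^{1/d}\le15k\varepsilon^{1/d}$.
\end{proof}

\begin{lemma}\label{L-plane}
Let $\mu$ be a log-concave measure of dimension at most $2$, let $f$ be a polynomial of degree at most $d$, and let $a<b$. If $\mu(f\le a)\ge1/16$ and $\mu(f\ge b)\ge1/16$, then
$\sigma(\mu\circ f^{-1},\varepsilon)\le C(\varepsilon/(b-a))^{1/d}$.
\end{lemma}

\begin{proof}
The measure is not a point mass, so we may assume that it has a density on $\R^k$ with $k\in\{1,2\}$. By \eqref{layers} and Lemma~\ref{L-body}, it suffices to prove that
\begin{equation}\label{osc-int}
\int_0^M\lambda_k(K_h)(\osc_{K_h}f)^{-1/d}\,dh\le C(b-a)^{-1/d}.
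\end{equation}
Note that $\lambda_k(K_h)\le1/h$. Together with \eqref{growth}, this shows that for $h_0=c_0M$, with a small absolute $c_0\in(0,1/2)$,
$$
\mu(\R^k\setminus K_{h_0})\le\int_0^{h_0}\lambda_k(K_h)\,dh\le2\int_0^{c_0}(\log_2u)^2\,du<\frac1{16}.
$$
Hence $K_{h_0}$ meets both $\{f\le a\}$ and $\{f\ge b\}$. So $\osc_{K_h}f\ge b-a$ for $h\le h_0$, and these $h$ contribute at most $(b-a)^{-1/d}$ to \eqref{osc-int}.

For $h>h_0$, take $x_0\in K_h$ and apply Theorem~\ref{T-Remez} to $f-f(x_0)$ and $K_h\subset K_{h_0}$:
$$
\frac{b-a}2\le\Bigl(\frac{8\lambda_k(K_{h_0})}{\lambda_k(K_h)}\Bigr)^d\osc_{K_h}f.
$$
The integrand in \eqref{osc-int} is therefore at most $16h_0^{-1}(b-a)^{-1/d}$, and these $h$ contribute at most $16c_0^{-1}(b-a)^{-1/d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-formula}]
By \eqref{dominate}, we need an upper bound for the first quantity and lower bounds for the other two.

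\smallskip\noindent{\bf Step 1.}
Since $\nu$ has no atoms, there are $a<b$ with $\mu(f\le a)=\mu(f\ge b)=1/8$. Put $\Delta=b-a$. Then $\mu(|f-a|\le\Delta)\ge3/4$, so $\G_\mu f\le C_0^d\Delta$ by \eqref{median}.

Choose continuous $\psi_1,\psi_2\colon\R\to[0,1]$ such that $\psi_1=1$ on $(-\infty,a]$, $\psi_1=0$ on $[a+\Delta/3,\infty)$, $\psi_2=0$ on $(-\infty,b-\Delta/3]$, and $\psi_2=1$ on $[b,\infty)$. Let $\mu_R$ be the normalized restriction of $\mu$ to the ball of radius $R$. For large $R$, it satisfies the constraints of Theorem~\ref{T-loc} with $u_j=\psi_j(f)-1/16$, $j=1,2$. Every log-concave measure of dimension at most $2$ that satisfies these constraints falls under Lemma~\ref{L-plane} with the levels $a+\Delta/3$ and $b-\Delta/3$. Taking $u_0=\varphi'(f)$, where $\|\varphi\|_\infty\le\varepsilon$ and $\|\varphi'\|_\infty\le1$, we obtain
$\int\varphi'(f)\,d\mu_R\le C(\varepsilon/\Delta)^{1/d}$. Letting $R\to\infty$ gives $\sigma(\nu,\varepsilon)\le C(\varepsilon/\G_\mu f)^{1/d}$.

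\smallskip\noindent{\bf Step 2.}
Now let $a\in\R$ be arbitrary, and put $r=C_0^d\|f-a\|_0$. By \eqref{bulk}, the interval $[a-r,a+r]$ has $\nu$-measure at least $3/4$. For $t=1/(2r)$ this implies
$$
\Bigl|\int e^{itf}d\mu\Bigr|\ge\int\cos(t(f-a))\,d\mu\ge\frac34\cos\frac12-\frac14>\frac25.
$$
So the second and third quantities are at least $c\|f-a\|_0^{-1/d}$. It remains to take the supremum over $a$.
\end{proof}

\begin{remark}\label{R-recover}
Apply \eqref{CW} to $f-a$ with $\varepsilon=C_0^d\|f-a\|_0$ and use \eqref{bulk}. This gives $(\D_{\mu_K}f)^{1/2d}\le C\min\{d,n\}(\G_{\mu_K}f)^{1/d}$, so Theorem~\ref{T-formula} implies \eqref{Kos}.
\end{remark}

\section{Complex perturbations of product measures}\label{S-complex}

In this section, polynomials are evaluated at complex points and may have complex coefficients. The positive parts of all logarithms below are integrable, so their expectations are defined in $[-\infty,\infty)$ and Fubini's theorem applies. We repeatedly use the identity
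\begin{equation}\label{Jensen}
\frac1{2\pi}\int_0^{2\pi}\log|Re^{i\theta}-a|\,d\theta=\log\max\{R,|a|\}.
\end{equation}

\subsection{The uniform distribution}
Let $(U_j,V_j)$, $1\le j\le n$, be independent pairs, each formed by the first two coordinates of a uniform point on the sphere $S^2$. By Archimedes' theorem, $U=(U_1,\dots,U_n)$ is uniform on $[-1,1]^n$. Put
$$
Y_j=U_j\cosh3+iV_j\sinh3,\qquad Y=(Y_1,\dots,Y_n).
$$
The next proof restricts a polynomial to the orbits of a measure-preserving rotation. D.~Kane \cite{Kane} used this device, with real angles, for Gaussian measures. Here the angle is complex.

\begin{lemma}\label{L-rotation}
For every polynomial $g$ of degree at most $d$ on $\C^n$,
$$
\E\log|g(Y)|\le\E\log|g(U)|+3d.
$$
\end{lemma}

\begin{proof}
Let $Z=U+iV$. The function
$F(w)=w^dg\bigl(\tfrac12(wZ+w^{-1}\overline Z)\bigr)$
is a polynomial in $w$ of degree at most $2d$. By factoring $F$ and using \eqref{Jensen}, we see that the mean of $\log|F|$ over $|w|=e^3$ exceeds its mean over $|w|=1$ by at most $6d$. The factor $w^d$ accounts for exactly $3d$ of this increase. Since $e^{i\theta}Z$ has the same law as $Z$, the argument of $g$ is distributed as $U$ when $|w|=1$, and as $Y$ when $|w|=e^3$. Taking expectations completes the proof.
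\end{proof}

\begin{lemma}\label{L-potential}
The function $\Gamma(a)=\E\log|Y_1-a|-\E\log|U_1-a|$ is nonnegative on $\C$, and $\Gamma(a)\ge1$ for $|a|\le2$.
\end{lemma}

\begin{proof}
Write $U_1+iV_1=re^{i\theta}$, where $\theta$ is uniform and independent of $r$. Then $U_1$ and $Y_1$ are the values of $\frac r2(w+w^{-1})$ at $w=e^{i\theta}$ and $w=e^{3+i\theta}$. Choose $\zeta$ with $|\zeta|\ge1$ and $\zeta+\zeta^{-1}=2a/r$. Then
$$
\frac r2(w+w^{-1})-a=\frac r{2w}(w-\zeta)(w-\zeta^{-1}).
$$
By \eqref{Jensen}, for $s\ge0$ the mean of the logarithm of its modulus over $|w|=e^s$ equals $\log(r/2)+\max\{s,\log|\zeta|\}$. Hence $\Gamma(a)=\E(3-\log|\zeta|)_+\ge0$.

If $|a|\le2$, then $|\zeta|\le4/r+1\le5/r$. Also
$\E\log(1/r)=-\frac12\int_0^1\log(1-z^2)\,dz=1-\log2$.
Therefore $\Gamma(a)\ge2-\log(5/2)>1$.
\end{proof}

\subsection{Product log-concave measures}
For the rest of the section, $X=(X_1,\dots,X_n)$ has independent log-concave coordinates of variance $1$, and $\mu$ is the law of $X$. Let $W$ be independent of $X$ and uniform on the polydisc $\{z\in\C^n\colon\max_j|z_j|\le1/8\}$.

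\begin{proposition}\label{P-smoothing}
For every $f\in\Pd(\R^n)$,
$$
\E\log|f(X+W)|\le\E\log|f(X)|+3d.
$$
\end{proposition}

\begin{proof}
Let $\varrho$ be the density of $X_j$, let $M\le1$ be its maximum, and let $K_h=\{\varrho\ge h\}$. By \eqref{layers}, we can write $X_j=m_j+\ell_jU_j$. Here $m_j$ and $\ell_j$ are the midpoint and the half-length of the interval $K_h$, and $h$ is a random level with density $\lambda(K_h)$ on $(0,M)$. We take the levels for different $j$ independent of each other and of $(U,V)$. Set $\widetilde X_j=m_j+\ell_jY_j$.

\smallskip\noindent{\bf Step 1.}
We claim that, for each $j$ and each $a\in\C$,
\begin{equation}\label{one-dim}
\E\log|X_j+W_j-a|\le\E\log|\widetilde X_j-a|.
\end{equation}
Let $h_0=\sup\{\varrho(x)\colon x\in\R,\ |x-a|\le1/8\}$, with $h_0=0$ if there is no such $x$. By \eqref{Jensen},
$$
\E\log|X_j+W_j-a|-\E\log|X_j-a|\le\E\log_+\frac1{8|X_j-a|}\le h_0\int_\R\log_+\frac{1}{8|s|}\,ds=\frac{h_0}4.
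$$
On the other hand, Lemma~\ref{L-potential} gives
$$
\E\log|\widetilde X_j-a|-\E\log|X_j-a|=\E\,\Gamma\Bigl(\frac{a-m_j}{\ell_j}\Bigr)\ge P(|a-m_j|\le2\ell_j).
$$
By \eqref{growth},
$$
1=\int_0^M\lambda(K_h)\,dh\le M\lambda(K_{M/2})\int_0^1\max\{1,\log_2(1/u)\}\,du\le2\lambda(K_{M/2}).
$$
Thus, for $h<h_0/2$, the interval $K_h$ has length $2\ell_j\ge1/2$. It also contains a point within $1/8$ of $a$, so $|a-m_j|\le\ell_j+1/8\le2\ell_j$. Hence
$$
P(|a-m_j|\le2\ell_j)\ge\int_0^{h_0/2}\lambda(K_h)\,dh\ge\frac{h_0}4,
$$
and \eqref{one-dim} follows.

\smallskip\noindent{\bf Step 2.}
By factorization, \eqref{one-dim} remains true when $z-a$ is replaced by any polynomial in one complex variable. Replacing the coordinates one at a time, we get $\E\log|f(X+W)|\le\E\log|f(\widetilde X)|$. Now condition on all the pairs $(m_j,\ell_j)$ and apply Lemma~\ref{L-rotation} to $g(z)=f(m_1+\ell_1z_1,\dots,m_n+\ell_nz_n)$.
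\end{proof}

The mean over a polydisc controls the maximum over a Euclidean ball, with no loss in the dimension.

\begin{lemma}\label{L-polydisc}
Let $Z$ be uniform on the unit polydisc in $\C^n$, and let $g$ be a nonzero polynomial of degree at most $d$. Then
$\log|g(v)|\le\E\log|g(Z)|+Cd$ for all $v\in\C^n$ with $|v|\le1/2$.
\end{lemma}

\begin{proof}
Let $\phi(z)$ have the coordinates $(v_j+z_j)/(1+\overline v_jz_j)$. The function $\log|g\circ\phi|$ is subharmonic in each variable, so
$$
\log|g(v)|\le\E\log|g(\phi(Z))|=\E\bigl[q(Z)\log|g(Z)|\bigr],
$$
where $q(z)=\prod_jq_j(z_j)$ and $q_j(z_j)=(1-|v_j|^2)^2|1-\overline v_jz_j|^{-4}$. We have $\E q_j(Z_j)=1$ and $|q_j-1|\le C|v_j|$ on the unit disc. Hence $\E q(Z)^2\le\prod_j(1+C^2|v_j|^2)\le C_1$.

The function $|g|^2$ is a real polynomial of degree at most $2d$ on $\R^{2n}$, and the polydisc is convex. By Theorem~\ref{T-tails}, the variance of $\log|g(Z)|$ is at most $Cd^2$. The Cauchy--Schwarz inequality now gives
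$\E\bigl[q(Z)(\log|g(Z)|-\E\log|g(Z)|)\bigr]\le Cd$.
\end{proof}

\begin{theorem}\label{T-distance}
For every $f\in\Pd(\R^n)$ there is a Borel set $A\subset\R^n$ with $\mu(A)\ge1/2$ such that
$$
|f(y)|^{1/d}\le C\|f\|_0^{1/d}\bigl(1+\dist(y,A)\bigr)\quad\forall y\in\R^n.
$$
\end{theorem}

\begin{proof}
We may assume that $\|f\|_0=1$. Let $H(x)=\E\log|f(x+W)|$. By subharmonicity, $H\ge\log|f|$. By Proposition~\ref{P-smoothing} and Markov's inequality, $H-\log|f|\le12d$ on a set of measure at least $3/4$. In view of \eqref{bulk}, the set $A=\{H\le(12+\log C_0)d\}$ has measure at least $1/2$.

Let $x\in A$. Lemma~\ref{L-polydisc}, applied to $g(z)=f(x+z/8)$, shows that $|f(x+v)|\le C^d$ for all $v\in\C^n$ with $|v|\le1/16$. A polynomial of degree at most $d$ in one variable that is bounded by $B$ on the disc $|z|\le r$ is bounded by $B\max\{1,|z|/r\}^d$ everywhere. Applying this on the complex line through $x$ and $y$, we get $|f(y)|^{1/d}\le C\max\{1,16|y-x|\}$. Finally, take the infimum over $x\in A$.
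\end{proof}

\begin{remark}
Theorem~\ref{T-distance} does not extend to all isotropic log-concave measures. On the ball of radius $\sqrt{n+2}$, the polynomial $|x|^2-n$ has bounded variance, but it changes by about $2\sqrt n$ under a radial step of unit length. For this reason the ball needs a separate argument below.
\end{remark}

\section{Moment comparison and optimal constants}\label{S-constants}

\subsection{Upper bounds}
For symmetric measures, the second assertion of the next lemma follows from the work of R.~Lata{\l}a and J.~Wojtaszczyk \cite{LW}. We give a direct proof that does not need symmetry.

\begin{lemma}\label{L-conc}
Let $\mu$ be the law of a vector $X$ with independent log-concave coordinates of variance $1$, and let $p\ge1$. Then $\Lambda_\mu(p)\ge c\sqrt{\min\{p,n\}}$. Moreover, $\|\dist(\cdot,A)\|_p\le C\Lambda_\mu(p)$ for every Borel set $A$ with $\mu(A)\ge1/2$.
\end{lemma}

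\begin{proof}
Write $X_j=T_j(\xi_j)$, with $\xi$ as in Theorem~\ref{T-Tal} and $T_j$ increasing. Both tails of $X_j$ are log-concave, so $T_j$ is concave on $[0,\infty)$ and convex on $(-\infty,0]$. Hence $w_j(r):=T_j(r)-T_j(-r)$ is concave and increasing on $[0,\infty)$, and
$$
|T_j(s)-T_j(s')|\le w_j(|s-s'|).
$$
The density of $X_j$ at its median is at least $1/\sqrt{12}$, so $T_j'(0)\le\sqrt3$ and $w_j(r)\le4r$. This density is at most $1$ everywhere, so $w_j(1)\ge P(|\xi_j|\le1)>1/2$.

\smallskip\noindent{\bf Step 1.}
Let $J\subset\{1,\dots,n\}$, and let the numbers $r_j\ge1$, $j\in J$, have sum at most $p$. Define $\theta_j=w_j(r_j)$ for $j\in J$ and $\theta_j=0$ otherwise. Let $(\xi',X')$ be an independent copy of $(\xi,X)$. The event that $\xi_j\ge r_j$ and $\xi_j'\le-r_j$ for all $j\in J$ has probability $\prod_J\frac14e^{-2r_j}\ge e^{-4p}$. On this event, $\langle X-X',\theta\rangle\ge|\theta|^2$. Thus $e^{-4}|\theta|^2\le2\Lambda_\mu(p)|\theta|$, that is,
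\begin{equation}\label{large}
\Bigl(\sum_{j\in J}w_j(r_j)^2\Bigr)^{1/2}\le2e^4\Lambda_\mu(p).
\end{equation}
Taking $r_j=1$ for $\min\{\lfloor p\rfloor,n\}$ indices proves the first assertion.

\smallskip\noindent{\bf Step 2.}
Let $B=\{y\colon(T_1(y_1),\dots,T_n(y_n))\in A\}$ and $u\ge1$. By Theorem~\ref{T-Tal}, with probability at least $1-2e^{-up/36}$ there is $y\in B$ with $\sum_j\psi(\xi_j-y_j)<up$. The numbers $r_j=|\xi_j-y_j|/u$ then satisfy $\sum_j\psi(r_j)\le p$. By the concavity of $w_j$,
$$
\dist(X,A)^2\le\sum_jw_j(ur_j)^2\le u^2\sum_jw_j(r_j)^2.
$$
The indices with $r_j\ge1$ are handled by \eqref{large}. The others contribute at most $16\min\{p,n\}\le C\Lambda_\mu(p)^2$ to the last sum. Therefore
$$
P\bigl(\dist(X,A)>Cu\Lambda_\mu(p)\bigr)\le2e^{-up/36}\quad\forall u\ge1.
$$
Integration in $u$ gives $\E\dist(X,A)^p\le(1+2\cdot36^p)(C\Lambda_\mu(p))^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-moments}]
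Rescaling the coordinates does not change $\Lambda_\mu$ or the degree of $f$, so we may assume that they have variance $1$. Take the $L^p(\mu)$ norm in Theorem~\ref{T-distance} and apply Lemma~\ref{L-conc}.
\end{proof}

\begin{lemma}\label{L-ball}
Let $\mu$ be the uniform distribution on the Euclidean unit ball in $\R^n$. Then $\Lambda_\mu(2d)\asymp\sqrt{\min\{d,n\}}$, and
$\|f\|_2^{1/d}\le C\sqrt{\min\{d,n\}}\,\|f\|_0^{1/d}$ for all $f\in\Pd(\R^n)$.
\end{lemma}

\begin{proof}
Let $N=n+2$. Write a standard Gaussian vector in $\R^N$ as $R\Theta$, where $\Theta$ is uniform on the sphere and independent of $R$. The vector $X$ formed by the first $n$ coordinates of $\Theta$ has the law $\mu$. For $k\ge1$,
$$
\E R^{2k}=N(N+2)\cdots(N+2k-2),\qquad\text{so}\qquad(\E R^{2k})^{1/k}\asymp\max\{N,k\}.
$$
Since $\E X_1^{2d}=(2d-1)!!/\E R^{2d}$, the first assertion follows.

Let $F$ be a homogeneous polynomial of degree $k\ge1$ on $\R^N$. Then $\|F(R\Theta)\|_q=\|R^k\|_q\|F(\Theta)\|_q$ for $q=0$ and $q=2$, and $\|R^k\|_0\le N^{k/2}$. Theorem~\ref{T-moments} for the Gaussian measure, with $p=2k$, yields
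\begin{equation}\label{homog}
\|F(\Theta)\|_2\le\bigl(C\sqrt{\min\{k,n\}}\bigr)^k\|F(\Theta)\|_0.
\end{equation}

Let $f_+$ and $f_-$ be the even and odd parts of $f$. Multiplying their monomials by suitable powers of $|\Theta|^2=1$, we can write $f_\pm(X)=F_\pm(\Theta)$ with $F_\pm$ homogeneous of degree at most $d$. By \eqref{bulk}, both $|f(X)|$ and $|f(-X)|$ are at most $C_0^d\|f\|_0$ with probability at least $1/2$. So \eqref{median} gives $\|f_\pm\|_0\le C_0^{2d}\|f\|_0$. Now apply \eqref{homog} to $F_\pm$, the case of a constant being trivial, and add the two estimates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-product}(i)]
By Theorem~\ref{T-moments} with $p=2d$, or by Lemma~\ref{L-ball},
$$
(\D_\mu f)^{1/2d}\le\|f-a\|_2^{1/d}\le C\Lambda_\mu(2d)\|f-a\|_0^{1/d}\quad\forall a\in\R.
$$
Hence $(\D_\mu f)^{1/2d}\le C\Lambda_\mu(d)(\G_\mu f)^{1/d}$, and Theorem~\ref{T-formula} applies.
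\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{T-product}(ii)]
We first check that, for $d\ge2$,
\begin{equation}\label{cos}
\int_0^R\cos(u^d)\,du\ge\tfrac1{10}\min\{R,1\}\quad\forall R>0.
\end{equation}
This is clear if $R^d\le\pi/2$. After the substitution $s=u^d$, the integrals between consecutive zeros of $\cos s$ alternate in sign and decrease in modulus. So, for $R^d\ge\pi/2$, the integral is smallest at $R^d=3\pi/2$, where it is at least
$$
\int_0^1\Bigl(1-\frac{u^{2d}}2\Bigr)du-\frac2d\Bigl(\frac\pi2\Bigr)^{1/d-1}\ge\frac9{10}-\sqrt{\frac2\pi}>\frac1{10}.
$$

Let $X$ have the law $\mu$. Choose $\theta$ so that $S=\langle X-\E X,\theta\rangle$ satisfies $\|S\|_2=1$ and $\|S\|_d=\Lambda_\mu(d)$. The law of $S$ is log-concave, hence unimodal about some point $s_0$. By Khinchine's theorem \cite[Section~V.9]{Fel}, $S-s_0$ has the law of $\ell U$, where $U$ is uniform on $[0,1]$ and independent of the real random variable $\ell$. Since $1=\E S^2\ge\E\ell^2/12$, we have $\E|\ell|\le4$.

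Put $g=(S-s_0)^d$ and $L=\E|g-\E g|$. For every $a\in\R$, pairing $u\in[0,1/4]$ with $u+3/4$ shows that $\E|U^d-a|\ge\frac14(3/4)^d\ge3^{-d}$. Conditioning on $\ell$, we find
$$
L^{1/d}\ge\tfrac13\|\ell\|_d\ge\tfrac13\|S-s_0\|_d\ge\tfrac16\Lambda_\mu(d).
$$
Let $f=(g-\E g)/L$, viewed as a polynomial in $X$, and let $\tau=(|t|/L)^{1/d}$. By \eqref{cos} and Jensen's inequality,
$$
|\E e^{itf}|\ge\E\cos\bigl((\tau|\ell|U)^d\bigr)\ge\frac1{10}\,\E\frac1{1+\tau|\ell|}\ge\frac1{10(1+4\tau)}.
$$
Since $\tau\le6|t|^{1/d}/\Lambda_\mu(d)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-cube}]
For the cube, $\Lambda_\mu(d)\le C\sqrt d$ by Hoeffding's inequality, and $\Lambda_\mu(d)\le\sqrt{3n}$ because its circumradius is $\sqrt n/2$. Together with Lemma~\ref{L-conc}, this gives $\Lambda_\mu(d)\asymp\sqrt{\min\{d,n\}}$. The normalization of $f$ implies $\D_\mu f\ge1$. Both bounds now follow from Theorem~\ref{T-product} and \eqref{dominate}.
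\end{proof}

\subsection{Normalization by the coefficients}
The passage from the cube to densities of bounded variation is the one used in \cite[Section~6]{Kos25}.

\begin{proof}[Proof of Corollary~\ref{C-coeff}]
Let $U$ be uniform on $[-1,1]^n$ and let $g$ have degree $d$. The monic Legendre polynomial of degree $j$ has mean square at least $12^{-j}$ on $[-1,1]$. Expanding $g$ in products of these polynomials gives, as in \cite{GM22}, that the variance of $g(U)$ is at least $12^{-d}[g]_2^2$. By Theorem~\ref{T-product}(i), the law $\nu_g$ of $g(U)$ satisfies
\begin{equation}\label{cube-coeff}
\sigma(\nu_g,\varepsilon)\le C\sqrt{\min\{d,n\}}\,[g]_2^{-1/d}\varepsilon^{1/d}.
\end{equation}

By \cite[Lemma~4.3]{BChG}, a probability density of bounded variation is a mixture of uniform densities whose total variations average to its own. So $\mu$ is the law of $(m_j+\ell_jU_j)_{j\le n}$, where the pairs $(m_j,\ell_j)$ are independent of each other and of $U$, $\ell_j>0$, and $\E\ell_j^{-1}\le M$. Assume that $[f]_2=1$, and let $g(u)=f((m_j+\ell_ju_j)_{j\le n})$. By convexity and the inequality of arithmetic and geometric means,
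$$
[g]_2^{-1/d}=\Bigl(\sum_{|\beta|=d}a_\beta^2\ell^{2\beta}\Bigr)^{-1/2d}\le\sum_{|\beta|=d}a_\beta^2\,\ell^{-\beta/d}\le\sum_{|\beta|=d}a_\beta^2\sum_{j=1}^n\frac{\beta_j}{d\,\ell_j}.
$$
The right-hand side has expectation at most $M$, so averaging \eqref{cube-coeff} proves the estimate.

For optimality, take $f=(x_1+\dots+x_k)^d$ on $[-1,1]^n$ with $k=\min\{d,n\}$. It has at most $4^d$ coefficients, and their sum is $k^d$. Hence $[f]_2\ge(k/2)^d$, while $\G_\mu f\le\|f\|_0\le k^{d/2}$. By Theorem~\ref{T-formula}, the factor cannot be smaller than $c\sqrt k$.
\end{proof}

\section{Sublevel set estimates do not determine the decay}\label{S-counter}

Let $K_0=\{(x,y)\colon x^2\le y\le1\}$ and put $z=y-x^2$. The map $(x,y)\mapsto(x,z)$ preserves area and sends $K_0$ into $[-1,1]\times[0,1]$.

Given an interval $J\subset[0,1]$ of length $h$, the \emph{cap} over $J$ is the part of $K_0$ lying strictly below the chord of the parabola over $J$. It has area $h^3/6$, and its points satisfy $x\in J$ and $0\le z\le h^2/4$. Removing any family of caps from $K_0$ leaves a convex body with area between $1$ and $4/3$.

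Suppose that $K$ is such a body, that $S\subset K$ is a union of caps, and that $tf\in[0,1]+2\pi\mathbb Z$ on $S$. Then $|\int_Se^{itf}|\ge\lambda_2(S)/2$. Therefore at least one of the two bodies $K'=K$ and $K'=K\setminus S$ satisfies
\begin{equation}\label{caps}
\Bigl|\int_{K'}e^{itf}\,dx\,dy\Bigr|\ge\frac{\lambda_2(S)}4.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T-counter}]
(i) Let $k=d/2$. For small $h>0$, put
$$
\kappa=h^{2k-1},\qquad t=\tfrac12h^{-2k},\qquad f=z^k+\kappa x.
$$
Let $S$ be the union of the caps over those intervals $[4\pi jh,4\pi jh+h]$, $j\in\mathbb Z$, that lie in $[0,1]$. On $S$ we have $t\kappa x\in[0,1/2]+2\pi\mathbb Z$ and $0\le tz^k\le1/2$. Also $\lambda_2(S)\ge ch^2$. By \eqref{caps}, there is a convex body $K\subset K_0$ of area at least $1$ with $|\int e^{itf}d\mu_K|\ge ch^2$.

Let $I$ be an interval of length $\varepsilon$. Integrating first in $z$, we get $\mu_K(f\in I)\le2\varepsilon^{1/k}$. If $\varepsilon\le\kappa$, we integrate first in $x$ and note that $z^k$ is confined to an interval of length $3\kappa$. This gives $\mu_K(f\in I)\le(3\kappa)^{1/k}\varepsilon/\kappa$. Since $1/k<\alpha<1$, in all cases
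$$
\mu_K(f\in I)\le B\varepsilon^\alpha,\qquad B:=2\kappa^{1/k-\alpha}.
$$
On the other hand,
$$
B^{-1}t^\alpha\Bigl|\int e^{itf}d\mu_K\Bigr|\ge ch^{2-2k\alpha-(2k-1)(1/k-\alpha)}=ch^{1/k-\alpha},
$$
which tends to infinity as $h\to0$. For small $h$, the polynomial $B^{1/\alpha}f$ has the required properties.

(ii) Here $f=z^2+x^6$. The set $\{f\le s\}\subset\R^2$ has area $Cs^{2/3}$, which is a concave function of $s\ge0$. So $\mu_K(f\in I)\le C\lambda(I)^{2/3}$ for every body $K$ of area at least $1$.

For small $r>0$, put $t(r)=r^{-20/3}$ and $h=r^{5/3}/400$. The number of points $u\in[r,3r/2]$ with $t(r)u^6\in2\pi\mathbb Z$ is of order $r^{-2/3}$. Each interval $[u,u+h]$ lies in $[r,2r]$, and on it $t(r)x^6$ increases by at most $192\,t(r)r^5h\le1/2$. In particular, these intervals are disjoint. Let $S(r)$ be the union of the caps over them. On $S(r)$ we have $t(r)z^2\le1/2$, so $t(r)f\in[0,1]+2\pi\mathbb Z$. Moreover,
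$$
\lambda_2(S(r))\asymp r^{-2/3}h^3\asymp r^{13/3}=t(r)^{-13/20}.
$$

Take $r_j=q^j$, and write $S_j=S(r_j)$ and $t_j=t(r_j)$. For a small absolute constant $q$, the sets $S_j$ are disjoint and $\sum_{i>j}\lambda_2(S_i)\le\lambda_2(S_j)/8$. Starting from $K_0$, use \eqref{caps} to choose $K_j\in\{K_{j-1},K_{j-1}\setminus S_j\}$ with $|\int_{K_j}e^{it_jf}|\ge\lambda_2(S_j)/4$. The convex body $K=\bigcap_jK_j$ then satisfies
$$
\Bigl|\int_Ke^{it_jf}\,dx\,dy\Bigr|\ge\frac{\lambda_2(S_j)}4-\sum_{i>j}\lambda_2(S_i)\ge\frac{\lambda_2(S_j)}8\ge c\,t_j^{-13/20}
$$
for all $j$. The theorem is proved.
\end{proof}

\end{document}
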